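# Optimal tomography of lossless multimode processes with coherent light

Claude

*Autonomous unpublished manuscript*

## Introduction

This work concerns the cost of characterizing an unknown optical process when the only available probe is laser light. The cost is the number of pulses sent through the process. The result must predict the output for every input of at most $N$ photons, including Fock states and entangled states.

### General picture

In principle, a quantum process is determined by its action on coherent states. Fedorov's thesis [1] extends the tomographic method based on this fact [2] to $M$ modes. It estimates the number of probe states as $(2N+1)^M$, for a cutoff of $N$ photons per mode, and demonstrates the method on a beam splitter. The reported fidelity falls from 0.95 to 0.88 and 0.7 as the cutoff rises from 2 to 3 and 4. No error bound is given, so it remains unclear how much data a higher cutoff requires.

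### Relevance of the work

For unrestricted probes the question is settled. A unitary in dimension $D$ takes $\Theta(D^2/\varepsilon)$ uses to learn with diamond-norm error $\varepsilon$ [3]. An isometry from dimension $D$ to dimension $d\ge2D$ takes $\Theta(dD/\varepsilon^2)$ uses [4, 5]. In optics, these protocols require highly nonclassical probes.

The closest work on coherent probes is that of Zhao and Zhuang [6]. They show that a general $M$-mode unitary at energy $E$ per mode needs $\Omega(E^{2M})$ uses. They also learn, at polynomial cost, single-mode unitaries and circuits that reduce to few-mode blocks. For a general multimode process, their upper bound depends on the conditioning of the probe set. Pereira, Zhuang and Banchi [7] bound the error of extrapolating from coherent states to other inputs. Exponential disadvantages of coherent probes are known in single-mode channel learning and sensing [8]. To my knowledge, the optimal cost of coherent-state tomography of a general lossless process has not been determined.

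### Novelty and practical significance of the results

**Chapter 1** gives a protocol that learns any lossless multimode process, Gaussian or not, from coherent probes. **Chapter 2** shows that its cost is optimal up to a universal constant, and that the cost becomes exponential once a second Kraus operator is allowed. **Chapter 3** collects the auxiliary methods.

In particular, for $M\le\sqrt N$, nonclassical probes can save only a constant factor in learning a general isometry.

### Principal statements

The notation is defined in Section 1.1.

1. The optimal number of coherent probes for learning a lossless process is
$$
n=\Theta\!\left[\frac{dD}{\varepsilon^2}\left(1+\frac{M\sqrt N}{M+N}\right)\right], \tag{1}
$$
with constants independent of all parameters. A nonadaptive protocol that measures each output separately attains it.
2. With ideal homodyne detection, the same protocol has a cost polynomial in the cutoffs for any fixed number of modes.
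3. Some processes of Kraus rank two can be distinguished with one nonclassical probe, yet require $\Omega(2^N\sqrt N)$ coherent probes for $M\ge2$, and $\Omega(e^{N/e})$ for $M=1$.

## Chapter 1. Tomography of a lossless multimode process

Each coherent probe reveals the output vector of a lossless process only up to a phase. Recovering these phases from overlaps is an established idea [9], going back to Pancharatnam and Bargmann [10]. The difficulty is that distant coherent states have exponentially small overlaps, while nearby ones are almost linearly dependent. The protocol below controls both effects.

### 1.1 Theoretical description

Let $M,N\ge1$. Denote by $P_k$ the projector onto $k$ photons in $M$ modes, of rank $D_k=\binom{k+M-1}{k}$. Put
$$
P=\sum_{k\le N}P_k,\qquad D=\operatorname{rank}P=\binom{N+M}{N},\qquad D_*=D+\sqrt N\,D_N .
$$
Since $D_N=DM/(M+N)$, the expression in (1) equals $dD_*/\varepsilon^2$. The symbols $C,c$ denote positive universal constants that may change between formulas.

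The process $\Phi$ maps Fock space to an infinite-dimensional output space. The output cutoff is a known projector $Q$ of rank $d$. Fix $0<\varepsilon\le1/3$ and put $\delta=c_0\varepsilon^2/(ND)$, where $c_0$ is a small universal constant.

The process is called *lossless* if there is an isometry $V$ such that, for all $|\alpha|^2\le N$,
$$
\langle\alpha|V^\dagger\,\Phi(|\alpha\rangle\langle\alpha|)\,V|\alpha\rangle\ge1-\delta^2,\qquad
\operatorname{Tr}\,Q\,\Phi(|\alpha\rangle\langle\alpha|)\ge1-\delta^2 . \tag{2}
$$
Nothing else is assumed about $V$.

The cutoff must leave room for the Poisson tails of the probes. Let $N'$ be the least integer $\ge N+\sqrt N$ that a Poisson variable of mean $N$ exceeds with probability at most $\delta^2$. Put $D'=\binom{N'+M}{M}$ and assume
$$
d\ge2D'. \tag{3}
$$
Because $D_k$ is nondecreasing, $D'\ge D+(N'-N)D_N\ge D_*$. The upper bound uses only $d\ge D_*$.

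The error norm $\|\cdot\|_{\diamond,N}$ is the largest output trace norm over input states of at most $N$ photons, possibly entangled with a reference. To *learn* $\Phi$ is to produce a map $\hat\Phi$ with $\|\hat\Phi-\Phi\|_{\diamond,N}\le\varepsilon$, with probability at least $2/3$.

A *coherent strategy* may choose amplitudes of any size, randomly and on the basis of earlier results. It may also store the outputs and measure them jointly.

**Theorem 1.** *Under (3), the least number of probes with which a coherent strategy learns every lossless process is $\Theta(dD_*/\varepsilon^2)$.*

This chapter proves the upper bound, and Section 2.1 proves the lower bound.

### 1.2 Protocol

#### Probe states

The probes lie on circles
$$
\alpha_\omega(\varphi)=\sqrt{s_J}\,e^{i\varphi}u_\omega,\qquad s_J=\min(J^2,N).
$$
Here $\omega$ labels a circle, $u_\omega\in\mathbb C^M$ is a unit vector, and $J=J_\omega\in\{1,\dots,\lceil\sqrt N\rceil\}$. Write $\oint$ for the average over $\varphi$, and $\|\cdot\|_2$ for the corresponding $L^2$ norm.

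Section 3.1 constructs a family of circles, and vectors $g_\omega(\varphi)$ in the range of $P$, such that
$$
P=\sum_\omega\oint|\alpha_\omega(\varphi)\rangle\langle g_\omega(\varphi)| . \tag{4}
$$
For every unit vector $y$, the functions $h_\omega(\varphi)=\langle g_\omega(\varphi)|y\rangle$ satisfy
$$
\sum_\omega\frac{\|h_\omega\|_2^2}{J_\omega}\le C,\qquad
\|h_\omega\|_\infty\le\sqrt{2J_\omega}\,\|h_\omega\|_2\le CJ_\omega . \tag{5}
$$
For every scalar-valued or vector-valued function $H$,
$$
\Big\|\oint|\alpha_\omega(\varphi)\rangle\otimes H(\varphi)\Big\|\le J_\omega^{-1/2}\|H\|_2 . \tag{6}
$$
The size of the family obeys
$$
\sum_\omega J_\omega\le CD_*,\qquad \sum_\omega J_\omega^2\le CND . \tag{7}
$$

Each circle is joined to the vacuum by a *path* of $8J$ points:
$$
\beta_t=\frac tJ\,\alpha_\omega(0)\quad(0\le t\le J),\qquad
\beta_{J+j}=\alpha_\omega\!\left(\frac{2\pi j}{7J}\right)\quad(0\le j<7J).
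$$
Consecutive points are at distance at most 1. Each $\alpha_\omega(\varphi)$ also lies within distance 1 of the preceding path point on its circle, denoted $\beta_{t(\varphi)}$. Therefore the known overlaps
$$
\gamma_t=\langle\beta_t|\beta_{t-1}\rangle,\qquad
\gamma(\varphi)=\langle\alpha_\omega(\varphi)|\beta_{t(\varphi)}\rangle
$$
have modulus at least $e^{-1/2}>1/2$. Set $\gamma_0=1$.

#### Measurements at the output

Each output state $\rho$ is measured once. The result is converted into a *snapshot*: a Hermitian matrix $\hat\rho$ on the range of $Q$ satisfying
$$
\mathbb E\hat\rho=Q\rho Q,\qquad
\mathbb E|\langle a|\hat\rho|b\rangle|^l\le l!\,\Gamma^l \tag{8}
$$
for all unit vectors $a,b$ and integers $l\ge2$, with some $\Gamma\ge1$. Measurement in a random basis gives $\Gamma=4$ (Section 3.2).

Let $m=\lceil C_1\Gamma^2d/\varepsilon^2\rceil$, with $C_1$ a large universal constant. Three sets of data are recorded:

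1. $m$ snapshots with vacuum input;
2. for each circle, $m$ snapshots at every point of its path;
3. for each circle, $mJ$ snapshots at inputs $\alpha_\omega(\varphi)$, with independent uniform phases $\varphi$.

By (7), the total number of pulses is
$$
n=m\Big(1+9\sum_\omega J_\omega\Big)\le C\,\Gamma^2\,\frac{dD_*}{\varepsilon^2}. \tag{9}
$$

### 1.3 Data processing

#### Phase recovery

Let $x$ be a leading unit eigenvector of the averaged snapshot from set 1. For each path, let $\bar\rho_t$ be the averaged snapshot at $\beta_t$, and compute
$$
r_{-1}=x,\qquad r_t=\bar\rho_t\,r_{t-1}/\gamma_t . \tag{10}
$$
An isometry preserves overlaps. With ideal data, (10) would thus give $r_t=\kappa V|\beta_t\rangle$, where $\kappa=\langle0|V^\dagger|x\rangle$ is the same for all paths.

#### Reconstruction

Using set 3, form
$$
\hat V=\sum_\omega\frac1{mJ_\omega}\sum_{\text{shots on }\omega}
\frac{\hat\rho\,|r_{t(\varphi)}\rangle\langle g_\omega(\varphi)|}{\gamma(\varphi)} . \tag{11}
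$$
The estimate $\hat\Phi$ is conjugation by the isometric factor in the polar decomposition of $\hat V$.

### 1.4 Error analysis

Put $\xi=\varepsilon/100$, $\psi(\alpha)=V|\alpha\rangle$ and $\sigma(\alpha)=Q\Phi(|\alpha\rangle\langle\alpha|)Q$. By (2), the Fuchs–van de Graaf inequality and the gentle measurement lemma,
$$
\sigma(\alpha)=|\psi(\alpha)\rangle\langle\psi(\alpha)|+\Delta(\alpha),\qquad\|\Delta(\alpha)\|\le4\delta .
$$

#### Averaged snapshots

Sets 1 and 2 produce at most $CD_*\le Cd$ averages. By Section 3.3 and a union bound, all of them lie within $\xi$ of their means in operator norm, except with probability $0.05$. On this event $|\kappa|^2\ge1-2(\xi+4\delta)$, so $1-|\kappa|\le3\xi$.

#### Accumulation of phase errors

Fix $x$ and one circle. Decompose
$$
r_t=z_t\psi(\beta_t)+b_t+e_t,
$$
where
$$
z_t=\frac{\langle\psi(\beta_t)|r_{t-1}\rangle}{\gamma_t},\qquad
b_t=\frac{\Delta(\beta_t)\,r_{t-1}}{\gamma_t},\qquad
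e_t=\frac{[\bar\rho_t-\sigma(\beta_t)]\,r_{t-1}}{\gamma_t}.
$$
Since $V$ preserves overlaps,
$$
z_0=\kappa,\qquad z_{t+1}=z_t+\frac{\langle\psi(\beta_{t+1})|b_t+e_t\rangle}{\gamma_{t+1}} . \tag{12}
$$
Likewise, with $t=t(\varphi)$,
$$
z(\varphi):=\frac{\langle\psi(\alpha_\omega(\varphi))|r_t\rangle}{\gamma(\varphi)}=z_t+w(\varphi),\qquad
w(\varphi)=\frac{\langle\psi(\alpha_\omega(\varphi))|b_t+e_t\rangle}{\gamma(\varphi)} . \tag{13}
$$

Let $\tau$ be the first index with $\|r_\tau\|>2$, if there is one. Replace $b_t$ and $e_t$ by zero for $t>\tau$ in (12) and in $w$, and mark the resulting quantities with a tilde.

Then $\|\tilde b_t\|\le16\delta$. The $\tilde e_t$ are martingale differences, and (8) gives $\mathbb E|\langle a|\tilde e_t\rangle|^2\le32\Gamma^2/m$ for each fixed unit vector $a$. Define
$$
\zeta_\omega^2=\max_t|\tilde z_t-\kappa|^2+J\|\tilde w\|_2^2 .
$$
Apply Doob's $L^2$ maximal inequality to the first term, and the two preceding bounds directly to the second. This yields
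$$
\mathbb E\zeta_\omega^2\le C\left(J\Gamma^2/m+J^2\delta^2\right).
$$
Summing over circles and using (7) and $D_*\le d$ gives
$$
\mathbb E\sum_\omega\zeta_\omega^2\le C\varepsilon^2\left(C_1^{-1}+c_0^2\right).
$$
By Markov's inequality, except with probability $0.1$,
$$
\sum_\omega\zeta_\omega^2\le(c_1\xi)^2 . \tag{14}
$$
The constant $c_1\le1$ can be made as small as needed by the choice of $C_1$ and $c_0$.

When both favourable events occur, the stopping rule never acts. Indeed, for $t\le\tau$ we have $z_t=\tilde z_t$ and $\|r_{t-1}\|\le2$, so
$$
\|r_t\|\le1+\xi+4(4\delta+\xi)<2 .
$$
The tildes can therefore be dropped. From now on, condition on sets 1 and 2 satisfying both events.

#### Systematic error

By (4) and (13), the conditional mean of (11) is $\kappa VP+A+A'$, where
$$
A=\sum_\omega\oint[z(\varphi)-\kappa]\,V|\alpha_\omega\rangle\langle g_\omega|,\qquad
A'=\sum_\omega\oint\frac{\Delta(\alpha_\omega)|r_{t(\varphi)}\rangle\langle g_\omega|}{\gamma(\varphi)} .
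$$
For a unit vector $y$, apply (6), then (5), then the Cauchy–Schwarz inequality:
$$
\begin{aligned}
\|Ay\|&\le\sum_\omega J_\omega^{-1/2}\Big(\max_t|z_t-\kappa|\,\|h_\omega\|_2+\|w\|_2\|h_\omega\|_\infty\Big)\\
&\le\sqrt3\sum_\omega\zeta_\omega J_\omega^{-1/2}\|h_\omega\|_2
\le C\Big(\sum_\omega\zeta_\omega^2\Big)^{1/2}.
\end{aligned}
$$
Similarly, (5) and (7) give
$$
\|A'y\|\le16\delta\sum_\omega\|h_\omega\|_2\le C\delta\sqrt{D_*}.
$$
For small enough $c_1$ and $c_0$, both $\|A\|$ and $\|A'\|$ are at most $\xi$.

#### Statistical error

Let $X_i$ be the independent terms of (11), including their prefactors. By (8) and (5), for unit vectors $a,y$,
$$
\sum_i\mathbb E|\langle a|X_i|y\rangle|^l
\le\sum_\omega mJ_\omega\,l!\Big(\frac{4\Gamma}{mJ_\omega}\Big)^{l}(CJ_\omega)^{l-2}\|h_\omega\|_2^2
\le l!\,(C\Gamma)^l\,m^{1-l}.
$$
By Section 3.3, $\hat V$ lies within $\xi$ of its conditional mean, except with probability $0.05$.

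Altogether, with probability at least $0.8$,
$$
\|\hat V-e^{i\arg\kappa}VP\|\le6\xi .
$$
Taking the polar factor at most doubles this error, and passing to channels at most doubles it again. Hence
$$
\|\hat\Phi-V\!\cdot V^\dagger\|_{\diamond,N}\le\varepsilon/4 . \tag{15}
$$

### 1.5 Effect of imperfections

Condition (2) refers only to coherent inputs. It remains to compare $\Phi$ with $V$ on all other inputs.

Let $Z$ be a Stinespring isometry of $\Phi$, and let $\chi_\alpha$ be the normalized environment vector $(\langle\psi(\alpha)|\otimes1)Z|\alpha\rangle$. By (2),
$$
\|Z|\alpha\rangle-\psi(\alpha)\otimes\chi_\alpha\|\le\sqrt2\,\delta .
$$
Both $Z$ and $V$ preserve overlaps, so
$$
|\langle\alpha|\beta\rangle|\,|1-\langle\chi_\alpha|\chi_\beta\rangle|\le2\sqrt2\,\delta .
$$
For probes with $|\alpha-\beta|\le1$, this implies $\|\chi_\alpha-\chi_\beta\|^2\le12\delta$. Following a path from the vacuum gives $\|\chi_{\alpha_\omega(\varphi)}-\chi_0\|\le CJ_\omega\sqrt\delta$.

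Expand $Py$ by (4), and apply (6), (5) and (7):
$$
\|(Z-V\otimes\chi_0)Py\|
\le\sum_\omega\left(C\sqrt{J_\omega\delta}+\sqrt2\,\delta\right)\|h_\omega\|_2
\le C\sqrt{ND\delta}.
$$
Thus $\|\Phi-V\!\cdot V^\dagger\|_{\diamond,N}\le C\sqrt{c_0}\,\varepsilon\le\varepsilon/2$. Together with (15), and (9) at $\Gamma=4$, this proves the upper bound of Theorem 1. ∎

### 1.6 Summary

The protocol works with any measurement that satisfies (8). Suppose $Q$ keeps at most $N_{\rm out}$ photons in each of $M'$ output modes. Ideal homodyne detection then has $\Gamma\le64^{M'}d$ (Section 3.2), and (9) becomes
$$
n=O\!\left(64^{2M'}d^3D_*/\varepsilon^2\right).
$$
This proves Statement 2.

As an example, fix $M$ and let $\ln(1/\varepsilon)=O(N)$. The Poisson tail bound gives $N'=O(N)$. Every unitary that conserves photon number, including the beam splitter of [1] and any Kerr-type gate, then satisfies (2) with $d=O(N^M)$. It is learned from $O(N^{2M}/\varepsilon^2)$ pulses with random-basis measurements, or $O(N^{4M}/\varepsilon^2)$ pulses with homodyne detection.

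## Chapter 2. Limits of coherent probing

### 2.1 Lossless processes

The argument uses the hard isometries of [5] and dimension counting in the spirit of [11]. The additional ingredient is that a coherent state rarely contains exactly $N$ photons.

Let $\Pi$ be either $P$ or, when $M\ge2$, $P_N$. Its rank $D_\Pi$ is at least 2. Put $q=\sup_\alpha\langle\alpha|\Pi|\alpha\rangle$. Then $q\le1$ in the first case, and $q\le(2\pi N)^{-1/2}$ in the second.

#### A family of processes

Split the range of $Q$ into two orthogonal parts, of dimensions $D'$ and $d_1=d-D'\ge d/2\ge D_\Pi$. Let $V_0$ be an isometry that maps states of at most $N'$ photons onto the first part, and higher photon numbers into the kernel of $Q$.

For a Haar-random isometry $W$ from the range of $\Pi$ into the second part, set
$$
V_W=V_0\left(1-\Pi+\sqrt{1-\lambda^2}\,\Pi\right)+\lambda W\Pi,\qquad\lambda=3\varepsilon .
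$$
Each $V_W$ is an isometry satisfying (2). The matrix $W$ has $\nu=d_1D_\Pi\ge4$ entries.

Suppose one estimate is correct for both $W$ and $W'$. Then their columns satisfy $|\langle w_j|w'_j\rangle|^2\ge3/4$ for every $j$. Otherwise, the two outputs for the $j$-th basis vector would have overlap of modulus at most $1-\lambda^2/8$. They would then differ in trace norm by at least $\lambda/\sqrt2>2\varepsilon$.

Given the earlier columns, $w_j$ is uniform on the unit sphere of a space of dimension $d_1-j+1$. It meets this condition with probability at most $4^{-(d_1-j)}$. Since $\sum_j(d_1-j)\ge\nu/4$, any fixed estimate is correct with probability at most $2^{-\nu/2}$.

#### Dependence of the final state on the process

Purify the strategy. Its final state is a polynomial in the entries of $W$. Write it as $\Psi=\sum_j\Psi_j$, with $\Psi_j$ homogeneous of degree $j$.

Replace $W$ by $zW$, where $|z|\ge1$. At every use, the reduced state of the probe is a mixture of coherent states. Each use therefore multiplies the squared norm by at most $1+\lambda^2q(|z|^2-1)$. Averaging over $\arg z$ gives
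$$
\sum_j|z|^{2j}\|\Psi_j\|^2\le\left[1+\lambda^2q(|z|^2-1)\right]^n .
$$
Both sides equal 1 at $|z|=1$. Comparing derivatives there yields $\sum_jj\|\Psi_j\|^2\le n\lambda^2q$.

Assume $n\lambda^2q\le\nu/2500$, and let $T=\lfloor\nu/25\rfloor$. The distribution of $W$ is phase invariant, so
$$
\mathbb E\Big\|\sum_{j>T}\Psi_j\Big\|^2=\mathbb E\sum_{j>T}\|\Psi_j\|^2\le0.01 .
$$
The terms of degree at most $T$ lie in a subspace independent of $W$, of dimension
$$
R\le\binom{\nu+T}{T}\le(26e)^{\nu/25}\le2^{\nu/4}.
$$
Let $S$ project onto this subspace. Then $\|S\Psi\|\le1$ and $\mathbb E\|(1-S)\Psi\|^2\le0.01$.

#### Success probability

Let $E_W$ be the measurement operator of the event that the estimate is correct for $W$. Then
$$
\mathbb E\langle S\Psi|E_W|S\Psi\rangle\le\mathbb E\operatorname{Tr}(SE_W)\le R\,2^{-\nu/2}\le2^{-\nu/4}\le\tfrac12 .
$$
By Minkowski's inequality, the average success probability is at most $(2^{-1/2}+0.1)^2<2/3$. Learning therefore requires
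$$
n\ge c\,\frac{dD_\Pi}{q\,\varepsilon^2}. \tag{16}
$$

The two choices of $\Pi$ give $n\ge cdD/\varepsilon^2$ and $n\ge cd\sqrt N D_N/\varepsilon^2$. For $M=1$ the second bound follows from the first, since $\sqrt N\le D$. Hence $n\ge cdD_*/\varepsilon^2$, which completes the proof of Theorem 1. ∎

For $\Pi=P$ and $q=1$, the argument applies to arbitrary probes and recovers the bound of [5]. For exact isometries with $QVP=VP$, which include the family above, that bound is attained [4]. Restricting to laser light thus costs a factor of exactly the order $1+M\sqrt N/(M+N)$. This factor is at most 2 when $M\le\sqrt N$.

### 2.2 Processes with two Kraus operators

**Theorem 2.** *There are two photon-number-conserving processes of Kraus rank two with $\|\Phi_+-\Phi_-\|_{\diamond,N}=2$ and the following property. A coherent strategy that distinguishes them with probability $2/3$ needs at least $2^N\sqrt{2\pi N}/40$ probes if $M\ge2$, and at least $e^{N/e}/40$ probes if $M=1$.*

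*Proof.* For $M\ge2$, take $|a\rangle=|N,0,\dots\rangle$ and $|b\rangle=|0,N,\dots\rangle$. For $M=1$, take $|a\rangle=|0\rangle$ and $|b\rangle=|N\rangle$. Let $\Phi_\pm$ have Kraus operators
$$
F_0=1-|a\rangle\langle a|-|b\rangle\langle b|,\qquad F_\pm=|a\rangle\langle a|\pm|b\rangle\langle b| .
$$
The input $(|a\rangle+|b\rangle)/\sqrt2$ gives orthogonal outputs.

For a coherent input, put $p_a=|\langle a|\alpha\rangle|^2$, $p_b=|\langle b|\alpha\rangle|^2$ and $s=|\alpha|^2$. The root fidelity of the two outputs is $1-2\min(p_a,p_b)$. For $M\ge2$,
$$
\min(p_a,p_b)\le\sqrt{p_ap_b}\le e^{-s}\frac{(s/2)^N}{N!}\le\frac{2^{-N}}{\sqrt{2\pi N}}=:q' .
$$
For $M=1$, put $q'=e^{-N/e}$. Then $p_a\le q'$ when $s\ge N/e$, and $p_b\le q'$ when $s\le N/e$.

The claim is trivial if $q'>1/2$. Otherwise, for every $\alpha$, choose purifications of the two outputs with overlap exactly $1-2q'$. After $n$ adaptive uses, the purified states have overlap $(1-2q')^n\ge1-2nq'$. Success with probability $2/3$ requires an overlap of at most $\sqrt8/3<0.95$. Hence $n\ge1/(40q')$. ∎

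### 2.3 Summary

An assumption such as (2) cannot be dropped. For $M\ge2$, both processes of Theorem 2 reproduce every coherent state with fidelity at least $(1-p_a-p_b)^2\ge1-N^{-1/2}$. High fidelity on laser light therefore does not by itself make a process cheap to learn. The tolerance in (2) must shrink with the cutoff.

## Chapter 3. Methods

### 3.1 Construction of the circles

#### Photon-number windows

Let $L=\lceil\sqrt N\rceil$. Partition $\{0,\dots,N\}$ into windows $I_1=\{0,1\}$ and $I_J=\{k:(J-1)^2<k\le s_J\}$ for $2\le J\le L$. Then $|I_J|\le2J$ and $J/2\le\sqrt{s_J}\le J$.

For $s=s_J$, put $p_k=e^{-s}s^k/k!$. Stirling's bounds give
$$
\frac1{eJ}\le p_s=\max_kp_k\le\frac1J .
$$
For $k\in I_J$ we have $s-k\le2\sqrt s$. If $s\ge16$, then
$$
p_k/p_s=\prod_{j<s-k}(1-j/s)\ge e^{-4}.
$$
Only finitely many cases have $s<16$. Thus $p_k\ge c/J$ throughout $I_J$.

Let $|u;k\rangle$ be the state of $k$ photons in mode $u$. Then
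$$
|\sqrt s\,e^{i\varphi}u\rangle=\sum_k\sqrt{p_k}\,e^{ik\varphi}|u;k\rangle .
$$
Parseval's identity and $p_k\le1/J$ give (6).

#### Choice of directions

The theorem of Batson, Spielman and Srivastava [12] states the following. If finitely many vectors in $\mathbb R^K$ satisfy $\sum_iv_iv_i^T=1$, there are weights $\mu_i\ge0$, at most $4K$ of them nonzero, with $1\le\sum_i\mu_iv_iv_i^T\le9$.

The uniform average of $|u;s\rangle\langle u;s|$ is $P_s/D_s$. By Carathéodory's theorem, a finite convex combination has the same value. Regard the $s$-photon space as $\mathbb R^{2D_s}$, and apply the theorem to the weighted vectors $|u;s\rangle$ and $i|u;s\rangle$.

This selects at most $8D_s$ unit vectors, with total weight at most $18D_s$ by taking the trace. Round each weight up to an integer, and repeat each direction that many times. The result is a list of at most $26D_s$ directions with
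$$
\sum_i|u_i;s\rangle\langle u_i;s|\ge P_s .
$$
Each direction defines one circle $\omega=(J,i)$. Tracing out $s-k$ photons gives, for $k\le s$,
$$
S_k:=\sum_i|u_i;k\rangle\langle u_i;k|\ge\frac{D_s}{D_k}P_k\ge P_k .
$$

#### Resolution of the cutoff projector

Set
$$
f_{ik}=S_k^{-1}|u_i;k\rangle,\qquad g_\omega(\varphi)=\sum_{k\in I_J}p_k^{-1/2}e^{ik\varphi}f_{ik}.
$$
Averaging over $\varphi$ and using $\sum_i|u_i;k\rangle\langle f_{ik}|=P_k$ gives (4).

Next, $\sum_i|f_{ik}\rangle\langle f_{ik}|=S_k^{-1}\le P_k$ and $p_k\ge c/J$, which give the first part of (5). The second part follows because $h_\omega$ has at most $2J$ Fourier components.

For $J\le L-2$, the window $I_{J+1}$ contains $2J+1$ photon numbers, each with $D_k\ge D_{s_J}$. Bounding the last two values of $J$ separately gives
$$
\sum_JJD_{s_J}\le D/2+2LD_N\le4D_* .
$$
Together with $L\le2\sqrt N$ and $D_*\le2\sqrt N D$, this proves (7).

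### 3.2 Snapshots

#### Random basis

This is the standard linear estimator [13]. First measure $\{Q,1-Q\}$, and return zero on the second outcome. Otherwise measure in a Haar-random basis of the range of $Q$. For outcome $v$, return $\hat\rho=(d+1)|v\rangle\langle v|-Q$.

The density of $v$ relative to the uniform measure is $d\langle v|\rho|v\rangle$. The second Haar moment gives $\mathbb E\hat\rho=Q\rho Q$. Hölder's inequality and the formula $\int|\langle a|v\rangle|^{2j}dv=j!/[d(d+1)\cdots(d+j-1)]$ give
$$
\mathbb E|\langle a|v\rangle|^{2l}\le\frac{(l+1)!}{(d+1)^l}.
$$
By Cauchy–Schwarz, $\mathbb E|\langle a|\hat\rho|b\rangle|^l\le2^l(l+1)!\le4^l\,l!$. Hence $\Gamma=4$.

#### Homodyne detection

For one mode, measure the quadrature $\hat X_\theta$ at a uniformly random $\theta\in[0,\pi)$. For outcome $X$, return the pattern-function operator [14]
$$
\hat\rho=\frac12\int_{-\infty}^{\infty}|t|\,e^{itX}\,Qe^{-it\hat X_\theta}Q\,dt .
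$$
It is unbiased by Weyl's inversion formula in polar coordinates.

The operator $e^{-it\hat X_\theta}$ is a displacement of modulus $y=|t|/\sqrt2$. Normal ordering bounds the norm of its compression by $\exp(-y^2/2+2y\sqrt{N_{\rm out}})$, which is at most $e^{-y^2/4}$ for $y\ge8\sqrt{N_{\rm out}}$. Using the bound 1 for smaller $y$ gives $\|\hat\rho\|\le64N_{\rm out}+4$.

For $M'$ modes, take the tensor product with independent phases. Then $\Gamma\le64^{M'}d$, where $d=(N_{\rm out}+1)^{M'}$.

### 3.3 Concentration

Bernstein's inequality [15] concerns independent real variables with $\sum_i\mathbb E|Y_i|^l\le l!\,vB^{l-2}/2$ for all $l\ge2$. It states that their centred sum exceeds $\sqrt{2vu}+Bu$ with probability at most $e^{-u}$.

Let $X_i$ be independent matrices of size at most $d\times d$, with
$$
\sum_i\mathbb E|\langle a|X_i|b\rangle|^l\le l!\,(C\Gamma)^l\,m^{1-l}
$$
for all unit vectors $a,b$. By (8), this includes an average of $m$ snapshots.

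Following [13], apply Bernstein's inequality to the real and imaginary parts of the matrix elements between two $1/4$-nets, each of size at most $9^{2d}$. The operator norm is at most twice the largest such element. For $\xi\le1$, this gives
$$
\Pr\Big[\Big\|\sum_i(X_i-\mathbb EX_i)\Big\|>\xi\Big]\le4\cdot9^{4d}\exp\!\left(-c\,m\xi^2/\Gamma^2\right).
$$
For the values of $m$ and $\xi$ in Chapter 1, the right side is at most $e^{-C_2d}$. The constant $C_2$ can be made arbitrarily large by increasing $C_1$.

## Conclusion

The following results have been obtained.

1. (a) A protocol has been constructed that learns an arbitrary lossless multimode process from $O(dD_*/\varepsilon^2)$ coherent pulses, with a guarantee for all inputs of at most $N$ photons.

   (b) With ideal homodyne detection, its cost is polynomial in the cutoffs for a fixed number of modes.

2. (a) No coherent strategy improves on the cost in 1(a) by more than a constant factor. For $M\le\sqrt N$, the same holds for strategies with arbitrary quantum probes.

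   (b) At Kraus rank two, the cost of coherent probing is exponential in $N$.

Optimality refers to the whole class (2)–(3); narrower families can be cheaper to learn. The homodyne cost and the tolerance $\delta$ are not claimed to be optimal. The exact exponential cost for general noisy processes is not determined here.
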